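\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Numerical semigroups and Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n'_g$ count the numerical semigroups of genus $g$ whose conductor is at most three times their multiplicity. Eliahou and Fromentin proved that $n'_{g-1}+n'_{g-2}\le n'_g\le n'_{g-1}+n'_{g-2}+n'_{g-3}$ for all $g\ge 3$. We write $n'_g$ as a sum of binomial coefficients and obtain both inequalities from one application of Pascal's rule. The proof starts from the definitions. It uses neither gapset filtrations nor Kunz coordinates, and it constructs no map between semigroups.
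\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$, and let $[x,y]$ stand for the set of integers $z$ with $x\le z\le y$. For $A\subseteq\N$ and $x\in\N$, write $x+A=\{x+u\mid u\in A\}$ and $A+A=\{u+v\mid u,v\in A\}$. A \emph{numerical semigroup} is an additive submonoid $S$ of $\N$ which omits only finitely many elements of $\N$, called its \emph{gaps}. The number of gaps is the \emph{genus} of $S$, the least positive element is its \emph{multiplicity} $m$, and the least $c\in\N$ with $c+\N\subseteq S$ is its \emph{conductor}. One calls $S$ \emph{generic}, or of \emph{depth} at most $3$, if $c\le 3m$, that is, if $3m+\N\subseteq S$.

\smallskip
Let $n_g$ be the number of numerical semigroups of genus $g$, and $n'_g$ the number of generic ones. Starting at $g=0$, the latter sequence reads
$$
1,1,2,4,6,11,20,33,57,99,168,\dots
$$
Bras-Amor\'os \cite{Br} conjectured that $n_g\ge n_{g-1}+n_{g-2}$ for $g\ge2$. This is still open, although a recent preprint of Liu \cite{Liu} presents a computer-assisted proof of $n_g\ge n_{g-1}$. Zhai \cite{Zhai} proved that $n'_g/n_g$ tends to $1$, and Eliahou and Fromentin \cite{EF} settled the generic analogue of the conjecture by showing that
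\begin{equation}\label{bounds}
n'_{g-1}+n'_{g-2}\,\le\, n'_g\,\le\, n'_{g-1}+n'_{g-2}+n'_{g-3}\qquad(g\ge3).
\end{equation}

This note gives a simpler proof of \eqref{bounds}. Between $m$ and $2m$, a generic semigroup is subject to no constraint. Once that part is chosen, the remaining gaps form an arbitrary subset of an explicit set, so they are counted by a binomial coefficient. When $m$ increases by $1$, the upper index of this coefficient increases by $0$ or $1$. These two possibilities account for the two sides of \eqref{bounds}.

\smallskip
Section~\ref{section background} reviews earlier work and is not used in the proof. Section~\ref{section windows} establishes the formula for $n'_g$, and Section~\ref{section bounds} deduces \eqref{bounds}. Section~\ref{section comparison} compares the argument with the known ones.

\section{Background}\label{section background}

\subsection{The known proofs}
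Eliahou and Fromentin \cite{EF} encode a semigroup by its gapset filtration. They construct two maps which raise the multiplicity, determine their images, and construct a third map which lowers it. At each stage they verify that the transformed set is again the set of gaps of a semigroup.

The simplest proof we know of in the literature is due to Zhu \cite[Section~3]{Zhu}. It was found independently, in a more general form, by Bernardini and Melo \cite{BM}; see also Bacher \cite{Ba} for the same encoding. It attaches to $S$ the \emph{Kunz word} $w_1\cdots w_{m-1}$, where $w_i$ is the number of gaps congruent to $i$ modulo $m$, and has the following steps.
\begin{enumerate}
\item[(i)] By a theorem of Kunz \cite{Ku} and Rosales et al.\ \cite{RGGB}, Kunz words are characterized by the inequalities $w_i+w_j\ge w_{i+j}$ for $i+j<m$ and $w_i+w_j+1\ge w_{i+j-m}$ for $i+j>m$.
\item[(ii)] The genus is the sum of the letters, and the depth is the largest letter.
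\item[(iii)] On the alphabet $\{1,2,3\}$, the inequalities amount to forbidding $(w_i,w_j,w_{i+j})=(1,1,3)$.
\item[(iv)] This condition survives deleting the last letter, and appending $1$ or $2$.
\item[(v)] Sorting the words by their last letter gives \eqref{bounds}.
\end{enumerate}

\subsection{Counting with sumsets}
The idea of fixing an initial part of a generic semigroup and counting its completions by a binomial coefficient belongs to Zhao \cite[Proposition~3.3 and Corollary~3.4]{Zhao}, who used it for asymptotic estimates. He fixes the largest gap $2m+k$, where $0<k<m$, and the set $A$ defined by $S\cap[m,m+k]=m+A$, which must satisfy $k\notin A+A$. Lemma~\ref{count} below is a variant of his count. We leave the largest gap unspecified and always cut at $2m-1$. This removes both the parameter $k$ and the sumset condition on $A$, and so makes the recursion of Section~\ref{section bounds} immediate.

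\section{Windows}\label{section windows}

For $b\in\N$ and $k\in\Z$, we let $\binom bk$ be the number of $k$-element subsets of a $b$-element set. Thus it vanishes unless $0\le k\le b$.

\begin{definition}
A \emph{window} is a pair $(m,A)$, where $m$ is a positive integer and $0\in A\subseteq[0,m-1]$. Its \emph{parameters} $(a,b)$ are
$$
a=2m-1-|A|,\qquad b=\bigl|[0,m-1]\setminus(A+A)\bigr|.
$$
\end{definition}

\begin{lemma}\label{count}
For all $g\ge0$, we have
$$
n'_g=\sum_{(m,A)}\binom{b}{g-a},
$$
where the sum runs over all windows.
\end{lemma}

Only finitely many terms are nonzero, because $a\ge m-1$.

\begin{proof}
Cutting a generic semigroup of multiplicity $m$ at $m$ and $2m$ writes it uniquely as
$$
S=\{0\}\,\cup\,(m+A)\,\cup\,\bigl(2m+(\N\setminus B)\bigr),
$$
with $(m,A)$ a window and $B\subseteq[0,m-1]$. Conversely, any set $S$ of this form has least positive element $m$ and contains $3m+\N$. So it contains the sum of any two of its positive elements, except possibly when both lie in $m+A$. These remaining sums make up $2m+(A+A)$. Hence $S$ is a semigroup, necessarily generic, if and only if
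$$
B\subseteq[0,m-1]\setminus(A+A).
$$
Finally, $S$ has $a$ gaps in $[1,2m-1]$ and $|B|$ further gaps. So for a given window, there are $\binom b{g-a}$ choices of $B$ which yield a semigroup of genus $g$.
\end{proof}

\section{The two bounds on $n'_g$}\label{section bounds}

\subsection{Main result}

\begin{theorem}[Eliahou--Fromentin]
For all $g\ge3$, we have
$$
n'_{g-1}+n'_{g-2}\,\le\, n'_g\,\le\, n'_{g-1}+n'_{g-2}+n'_{g-3}.
$$
\end{theorem}

\begin{proof}
Given a window $(m,A)$ with parameters $(a,b)$, set $\eps=0$ if $m\in A+A$ and $\eps=1$ otherwise. Adjoining $m$ to $A$ produces the sum $0+m$ and no new sum below $m$. Therefore
\begin{align*}
(m+1,A\cup\{m\}) &\quad\text{has parameters } (a+1,\,b),\\
(m+1,A) &\quad\text{has parameters } (a+2,\,b+\eps).
\end{align*}
Every window arises exactly once in this way, apart from $(1,\{0\})$, whose contribution to $n'_g$ is $\binom0g=0$. Lemma~\ref{count} and Pascal's rule, in the form $\binom{b+\eps}{k}=\binom bk+\eps\binom b{k-1}$, now give
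\begin{equation}\label{identity}
\begin{aligned}
n'_g&=\sum_{(m,A)}\binom{b}{g-1-a}+\sum_{(m,A)}\binom{b+\eps}{g-2-a}\\
&=n'_{g-1}+n'_{g-2}+\sum_{(m,A)}\eps\binom{b}{g-3-a}.
\end{aligned}
\end{equation}
Since $0\le\eps\le1$, the last sum lies between $0$ and $n'_{g-3}$, again by Lemma~\ref{count}.
\end{proof}

\subsection{An example: the case of genus $7$}
Six windows contribute to $n'_4=6$, each with $\binom b{4-a}=1$:
$$
\begin{array}{c|cccccc}
m & 3&3&4&4&4&5\\
A & \{0\}&\{0,2\}&\{0,1,2\}&\{0,1,3\}&\{0,2,3\}&[0,4]\\ \hline
(a,b) & (4,2)&(3,1)&(4,0)&(4,0)&(4,1)&(4,0)\\
\eps & 1&1&0&0&0&0
\end{array}
$$
Two of them have $\eps=1$, so \eqref{identity} yields $n'_7=20+11+2=33$.

\section{Comparison with earlier proofs}\label{section comparison}

The passage from $m$ to $m+1$ goes back to \cite{EF} and is common to all the proofs discussed here. After the fact, the three terms in the last line of \eqref{identity} count the three classes used there, which in Zhu's language are the words ending in $1$, $2$ and $3$. The simplification is that these classes no longer have to be defined, encoded or mapped anywhere. There are two savings.

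First, the Kunz theory of steps (i)--(iii) disappears. There are no residue classes, no systems of inequalities to establish and then specialize, and no formula for the depth. Closure under addition is examined once, in Lemma~\ref{count}, and the only outside fact used is Pascal's rule.

Second, the earlier proofs apply the recursion to constrained objects, so they must show that the constraints are preserved both upwards and downwards. This is step (iv), and it is the bulk of the proof in \cite{EF}. Here the recursion is applied to the sets $A\setminus\{0\}$, which are arbitrary subsets of $[1,m-1]$. There is no constraint to preserve, and both bounds are read off from the single identity \eqref{identity}.

\end{document}
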